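\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\inv}{^{-1}}
\newcommand{\sh}[1]{\par\bigskip\noindent{\bf #1}\par\medskip\nobreak}
\newcommand{\rk}[1]{\par\medskip\noindent{\bf #1}\quad\ignorespaces}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{Dthm}{Dehornoy's theorem}

\title{\bf Ordering braids with two twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dehornoy's theorem: a non-trivial braid can be
written so that its lowest generator has exponents of one sign only, and this
sign depends only on the braid. The new step is to show, by inspecting $n$
cosets, that $B_n$ is the product of two subgroups. One is generated by the
half twist $\Delta$ and the $1/n$ twist $\delta$, and the other consists of the
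braids on the last $n-1$ strings. The required word is then found from the
single relation $\Delta^2=\delta^n$, as in Navas's treatment of $B_3$.

The word is canonical and computable. We recover the theorem of Fenn, Greene,
Rolfsen, Rourke and Wiest that a braid whose curve diagram is $i$--positive has
a canonical $\sigma_i$--positive word, and hence that their right-invariant
order is Dehornoy's.
\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 20F36, 20F60\quad
Secondary: 06F15, 57M07

\setcounter{section}{-1}
\section{Introduction}

Dehornoy \cite{D94} discovered that the braid group $B_n$ has a total order
which is invariant under right multiplication. Call a braid word
{\sl $\sigma_i$--positive} if it contains $\sigma_i$, but neither
$\sigma_i\inv$ nor any $\sigma_j^{\pm1}$ with $j<i$. Call its inverse
{\sl $\sigma_i$--negative}, and use the same terms for the braids which these
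words represent. The order exists because of two facts:
\begin{itemize}
\item[] {\sl Comparison.} Every non-trivial braid is $\sigma_i$--positive or
$\sigma_i$--negative for some $i$.
\item[] {\sl Acyclicity.} The trivial braid is neither.
\end{itemize}
Fenn, Greene, Rolfsen, Rourke and Wiest \cite{FGRRW} strengthened this. They
read an index and a sign from the curve diagram of a braid, and their main
theorem supplies a canonical word with that index and sign. We shall prove all
of this afresh.

Acyclicity has a proof of a few lines, due to Larue \cite{Larue}; the
difficulty lies in comparison. This has been established by self-distributive
algebra \cite{D94}, by handle reduction \cite{D97}, by transfinite induction
\cite{Burckel}, by untangling curves in the disk \cite{FGRRW,DW} and by a normal
form in the dual braid monoid \cite{Fromentin}. The book \cite{DDRW} surveys the
methods, and the wish for a better proof is expressed in \cite{D07}. The
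shortest earlier proof known to us is that of Bacardit and Dicks \cite{BD}.
They let the braid act on a free group and shorten the images of the generators
by Artin's analysis of cancellation, keeping track of first letters.

Our proof of comparison uses no action, no diagrams and no theory of positive
braids. Let $G$ be the subgroup generated by the half twist $\Delta$ and by
$\delta=\sigma_1\cdots\sigma_{n-1}$, and let $H$ be the subgroup generated by
$\sigma_2,\ldots,\sigma_{n-1}$. We check that
$$B_n=GH.$$
The factor in $H$ does not involve $\sigma_1$, so the problem is now one about
words in two letters satisfying $\Delta^2=\delta^n$, and it is no harder for
$n$ strings than for three.

That two-letter problem was solved by Navas \cite{Navas}, whose work is the
closest to ours. He showed that each element of
$\langle a,b\mid ba^{n-1}b=a\rangle$ is a word in $a,b$ or a word in
$a\inv,b\inv$. For $n=3$ this group is $B_3$, and he deduced Dehornoy's theorem
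for three strings; see also Ito \cite{Ito}. Lemma \ref{sign} and the deduction
of theorem \ref{expand} below are his argument, rearranged. Our contribution is
the factorisation $B_n=GH$, which we have not found in the literature, and its
use to carry his argument to every braid group.

Section 1 fixes notation and section 2 contains the whole proof of comparison.
In section 3 we add Larue's argument and obtain the order. The canonical form
is defined in section 4, and in section 5 we turn to curve diagrams and deduce
the theorem of \cite{FGRRW}. An appendix verifies the three standard identities
which we use and spells out the algorithm. We assume only the classical
descriptions of $B_n$ by a presentation and by homeomorphisms of a disk, and
Artin's action on a free group \cite{Birman}.

\section{Braids and twists}

For $n\ge2$ the group $B_n$ has generators $\sigma_1,\ldots,\sigma_{n-1}$ and
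relations $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $|i-j|=1$ and
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$. The group $B_1$ is trivial.
The {\sl shift} $\sigma_j\mapsto\sigma_{j+1}$ maps $B_{n-1}$ onto
$H=\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. Put
$$
\delta=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad
\Delta=(\sigma_{n-1})(\sigma_{n-2}\sigma_{n-1})\cdots
(\sigma_1\sigma_2\cdots\sigma_{n-1}).
$$
These twists satisfy the familiar identities
\begin{equation}\label{std}
\delta\sigma_i=\sigma_{i+1}\delta\quad(i<n-1),\qquad
\Delta\sigma_i=\sigma_{n-i}\Delta,\qquad
\Delta^2=\delta^n
\end{equation}
(see the appendix). In particular $\delta^n$ is central.

Write $\Delta=\tau\delta$, where $\tau\in H$ is the word $\Delta$ without its
last bracket. Thus $\tau$ is the shift of the half twist of $B_{n-1}$, so that
\begin{equation}\label{flip}
\tau\sigma_i=\sigma_{n+1-i}\,\tau\qquad(1<i<n)
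\end{equation}
and $\tau^2$ is central in $H$. The relation $\Delta^2=\delta^n$ becomes
\begin{equation}\label{rel}
\tau\delta\tau=\delta^{n-1}.
\end{equation}
We set $G=\langle\delta,\Delta\rangle=\langle\delta,\tau\rangle$.

\section{Expansions}

For integers $k,d_1,\ldots,d_r$, where $r\ge0$, write
\begin{equation}\label{pos}
[k;d_1,\ldots,d_r]=\delta^k\,(\tau\inv\delta^{d_1})\cdots(\tau\inv\delta^{d_r}).
\end{equation}
We call this an {\sl expansion}, with {\sl digits} $d_j$, if $0\le d_j\le n-2$
for all $j$.

\begin{lemma}[Sign lemma]\label{sign}
An expansion with $k<0$ is $\sigma_1$--negative. An expansion with $k\ge0$ is
$\sigma_1$--positive, unless $k$ and all the digits are zero, in which case it
lies in $H$.
\end{lemma}

\begin{proof}
The word $\delta$ is $\sigma_1$--positive and $\tau$ does not involve
$\sigma_1$. This settles the case $k\ge0$. By (\ref{rel}) we have
$\delta\inv(\tau\inv\delta^d)=(\tau\delta^{d+2-n})\,\delta\inv$. Passing one
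$\delta\inv$ through all the brackets gives
\begin{equation}\label{neg}
[k;d_1,\ldots,d_r]=\delta^{k+1}\,(\tau\delta^{d_1+2-n})\cdots
(\tau\delta^{d_r+2-n})\,\delta\inv .
\end{equation}
If $k<0$ then no exponent of $\delta$ here is positive, and the last is
negative.
\end{proof}

\begin{theorem}\label{expand}
Every braid is an expansion multiplied on the right by an element of $H$.
\end{theorem}

The theorem rests on the factorisation announced in the introduction.

\begin{prop}\label{factor}
$B_n=GH$.
\end{prop}

\begin{proof}[Proof of theorem \ref{expand}]
By (\ref{rel}), $\tau=\delta\inv\tau\inv\delta^{n-1}$. The proposition therefore
lets us write any braid as $[k;d_1,\ldots,d_r]\,h$ with $h\in H$ and some
integers $d_j$. Move powers of the central element $\delta^n$ to the front, so
that $0\le d_j\le n-1$. If some $d_j$ equals $n-1$, replace its bracket
$\tau\inv\delta^{n-1}$ by $\delta\tau$. The new $\tau$ cancels the next
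$\tau\inv$ if $j<r$, and is absorbed in $h$ if $j=r$. In either case $r$
decreases, so repetition leads to an expansion.
\end{proof}

\begin{proof}[Proof of proposition \ref{factor}]
Consider the cosets $C_i=G\sigma_1\delta^{1-i}$ for $i=1,\ldots,n$. By
(\ref{std}) we have $C_i=G\sigma_i$ for $i<n$, and
\begin{equation}\label{swap}
C_1\tau=G\sigma_1\Delta\delta\inv=G\sigma_{n-1}\delta\inv=C_n .
\end{equation}

\rk{Claim 1} Each $C_i$ meets $H$.

\smallskip
Indeed $C_1$ contains $\delta\inv\sigma_1\in H$. Hence $C_n=C_1\tau$ meets $H$
as well, and each remaining $C_i$ contains $\sigma_i\in H$.

\rk{Claim 2} Right multiplication by elements of $G$ permutes the $C_i$.

\smallskip
Since $\delta^n$ is central, $\delta$ permutes them cyclically. By
(\ref{flip}), $\tau$ takes $C_i$ to $C_{n+1-i}$ for $1<i<n$, and by
(\ref{swap}) it takes $C_1$ to $C_n$. Finally $C_n\tau=C_1\tau^2=C_1$, because
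$C_1$ has a representative in $H$, and this commutes with $\tau^2\in G$.

\medskip
The claims give $\sigma_iG\subseteq C_1\cup\cdots\cup C_n\subseteq GH$. So $GH$
is closed under left multiplication by each $\sigma_i$, and of course by
$\delta\inv$. Every braid is a product of these elements, since
\begin{equation}\label{invert}
\sigma_i\inv=(\sigma_{i+1}\cdots\sigma_{n-1})\,\delta\inv\,
(\sigma_1\cdots\sigma_{i-1}).
\end{equation}
As $1\in GH$, it follows that $GH=B_n$.
\end{proof}

\begin{cor}[Comparison]\label{compare}
Every non-trivial braid is $\sigma_i$--positive or $\sigma_i$--negative for
some $i$.
\end{cor}

\begin{proof}
For a braid outside $H$ this holds with $i=1$, by theorem \ref{expand} and the
sign lemma. A non-trivial braid in $H$ is the shift of a non-trivial braid in
$B_{n-1}$, and we use induction on $n$.
\end{proof}

\section{The order}

Artin's right action of $B_n$ on the free group with basis $x_1,\ldots,x_n$,
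written $w\mapsto w^\beta$, is given by
\begin{align*}
\sigma_i&:\quad x_i\mapsto x_{i+1},& x_{i+1}&\mapsto x_{i+1}\inv x_ix_{i+1},\\
\sigma_i\inv&:\quad x_i\mapsto x_ix_{i+1}x_i\inv,& x_{i+1}&\mapsto x_i,
\end{align*}
the other letters being fixed. The next lemma and the idea of its proof are
Larue's \cite{Larue}.

\begin{lemma}\label{larue}
If $\beta$ is $\sigma_i$--negative, then $x_i^\beta\ne x_i$ and the reduced word
for $x_i^\beta$ begins with $x_i$.
\end{lemma}

\begin{proof}
Let $W$ be the set of elements whose reduced word begins with $x_i$. These are
the products
$$w=x_i^{e_1}u_1\,x_i^{e_2}u_2\cdots x_i^{e_m}u_m\qquad
(m\ge1,\ e_1=1,\ e_s=\pm1)$$
in which no $u_s$ involves $x_i$, and $u_s\ne1$ whenever $e_{s+1}=-e_s$. For
$j>i$ the generator $\sigma_j^{\pm1}$ fixes $x_i$ and restricts to an
automorphism of the subgroup generated by the other letters. It therefore
preserves $W\setminus\{x_i\}$. On the other hand $\sigma_i\inv$ takes $w$ to
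$$x_i\cdot x_{i+1}^{e_1}v_1\,x_{i+1}^{e_2}v_2\cdots x_{i+1}^{e_m}v_m\cdot
x_i\inv,\qquad v_s=x_i\inv\,u_s^{\sigma_i\inv}x_i .$$
Here $v_s$ does not involve $x_{i+1}$, and is trivial only if $u_s$ is. So no
letter $x_{i+1}^{\pm1}$ cancels and the reduced word begins with $x_ix_{i+1}$.
Thus $\sigma_i\inv$ maps $W$ into $W\setminus\{x_i\}$. Now apply the letters of
a $\sigma_i$--negative word to $x_i$ one after another.
\end{proof}

A braid and its inverse fix the same elements, so we have:

\begin{cor}[Acyclicity]\label{index}
A braid which is $\sigma_i$--positive or $\sigma_i$--negative fixes
$x_1,\ldots,x_{i-1}$ and moves $x_i$. In particular it is non-trivial, and if
$i=1$ it lies outside $H$.\qed
\end{cor}

\begin{Dthm}
A braid is non-trivial if and only if it is $\sigma_i$--positive or
$\sigma_i$--negative for some $i$. The index and the sign are determined by the
braid.
\end{Dthm}

\begin{proof}
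Corollaries \ref{compare} and \ref{index} give everything except the uniqueness
of the sign. If $\beta$ had both signs then $\beta\beta\inv=1$ would be
$\sigma_i$--positive.
\end{proof}

Write $\alpha<\beta$ if $\beta\alpha\inv$ is $\sigma_i$--positive for some $i$.
The product of a $\sigma_i$--positive and a $\sigma_j$--positive word is
$\sigma_{\min(i,j)}$--positive, so this relation is transitive. It is visibly
right-invariant, and by the theorem it is a total order on $B_n$. We also note
that the shift is injective, since it carries a $\sigma_i$--positive or negative
word to a $\sigma_{i+1}$--positive or negative one.

\section{The canonical form}

Appending a zero digit to an expansion multiplies it on the right by
$\tau\inv\in H$. So in theorem \ref{expand} we may take the expansion to be
{\sl trimmed}, meaning that $r=0$ or $d_r\ne0$.

\begin{prop}\label{unique}
A braid determines the integers $k,d_1,\ldots,d_r$ of its trimmed expansion, and
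hence also the factor $h\in H$.
\end{prop}

\begin{proof}
Take trimmed expansions given by two different strings, and pad them with zeros
to the same length, obtaining $g=[d_0;d_1,\ldots,d_r]$ and
$g'=[d'_0;d'_1,\ldots,d'_r]$. The strings still differ. Let $j\ge0$ be the first
place where they do, say with $d_j<d'_j$. Then
$$(g')\inv g=[0;d'_{j+1},\ldots,d'_r]\inv\;[d_j-d'_j;d_{j+1},\ldots,d_r].$$
This is $\sigma_1$--negative by the sign lemma, so $gH\ne g'H$ by corollary
\ref{index}.
\end{proof}

We define the {\sl canonical form} of $\beta\in B_n$ by induction on $n$,
starting with the empty word for $n=1$. Spell out the trimmed expansion of
$\beta$ in the generators $\sigma_j$, using (\ref{pos}) if $k\ge0$ and
(\ref{neg}) if $k<0$. Follow it by the shift of the canonical form of $h$,
regarded as an element of $B_{n-1}$.

\begin{theorem}\label{canon}
The canonical form of a $\sigma_i$--positive braid is a $\sigma_i$--positive
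word, and that of a $\sigma_i$--negative braid is a $\sigma_i$--negative word.
It depends only on the braid, and can be computed from any word for it.
\end{theorem}

\begin{proof}
The form is well defined by proposition \ref{unique}. Its first part is empty,
or is a $\sigma_1$--positive or negative word, by the proof of the sign lemma.
By induction the whole is empty, or is a $\sigma_j$--positive or negative word
for some $j$. By Dehornoy's theorem its index and sign are those of the braid.
Every step in section 2 is an explicit substitution, so the form is computable;
the substitutions are listed in the appendix.
\end{proof}

\section{Curve diagrams}

We recall the definitions of \cite{FGRRW}. Let $D_n$ be the unit disk with holes
$p_1<\cdots<p_n$ on the real axis, put $p_0=-1$ and $p_{n+1}=1$, and let $E_j$
be the segment $[p_{j-1},p_j]$. Braids are isotopy classes of homeomorphisms of
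$D_n$ fixing the boundary, composed from left to right, and $\sigma_j$ exchanges
$p_j$ and $p_{j+1}$ by a clockwise half turn.

A {\sl curve diagram} for $\beta$ consists of the images $\Gamma_j$ of the $E_j$
under a homeomorphism representing $\beta$. We require each $\Gamma_j$ either to
be one of the segments or to be cut by the axis, transversely, into finitely
many arcs. The diagram is {\sl reduced} if it forms no bigon with the segments,
ie if none of these arcs has both ends on one closed segment $E_k$. Any diagram
can be made reduced by removing innermost bigons one at a time.

The braid is {\sl geometrically $i$--positive} if it has a reduced diagram in
which $\Gamma_j=E_j$ for $j<i$, while $\Gamma_i$ leaves $p_{i-1}$ into the upper
half of the disk. Using the lower half defines {\sl geometrically
$i$--negative}. Necessarily $i\le n$, because for $i=n+1$ the first arc of
$\Gamma_i$ would have both ends on $E_{n+1}$.

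Here is the main theorem of \cite{FGRRW} (their theorem 4.2), together with its
converse.

\begin{theorem}[Left-consistent canonical form]\label{main}
A braid is geometrically $i$--positive if and only if its canonical form is a
$\sigma_i$--positive word. The same holds with negative in place of positive.
\end{theorem}

To prove it we need only read one letter from the diagram.

\begin{lemma}\label{read}
If $\beta$ is geometrically $i$--positive, then it fixes $x_1,\ldots,x_{i-1}$,
and the reduced word for $x_i^\beta$ does not begin with $x_i$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{main}]
Let $\beta$ be geometrically $i$--positive. By the lemma $x_i$ is the first
letter which it moves, so it is $\sigma_i$--positive or $\sigma_i$--negative by
corollaries \ref{compare} and \ref{index}. Lemmas \ref{larue} and \ref{read}
exclude the second possibility, and theorem \ref{canon} applies. The negative
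case follows by reflection in the real axis, which inverts every $\sigma_j$.

For the converse take any reduced diagram of a non-trivial braid. Some
$\Gamma_j$ differs from $E_j$, so the diagram has an index and a sign, and we
have just shown that these are the index and sign of the canonical form.
\end{proof}

\begin{proof}[Proof of lemma \ref{read}]
Artin's action is the action on $\pi_1(D_n,-1)$, where a loop is read by writing
$x_j$ when it passes below $p_j$ from left to right, and $x_j\inv$ when it
passes below $p_j$ from right to left. The loop $x_j$ runs just above
$E_1,\ldots,E_j$, circles $p_j$ anticlockwise and returns by the same route.
Hence $x_j^\beta=x_j$ for $j<i$. Likewise $x_i^\beta$ is represented by the loop
$\lambda$ which runs just above $E_1,\ldots,E_{i-1}$, follows $\Gamma_i$ almost
to its end $p_q$, circles $p_q$ and returns. On the small circle it crosses
$E_q$ and $E_{q+1}$ once each.

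No arc of $\Gamma_i$ has both ends on one closed segment. It follows that
$\lambda$ never crosses the same segment twice in succession, and that the first
segment it crosses is not $E_i$.

The arcs of $\lambda$ lie alternately above and below the axis, starting above,
and only the lower ones contribute letters. A lower arc from $E_k$ to $E_l$
contributes $x_k\cdots x_{l-1}$ if $k<l$, and $x_{k-1}\inv\cdots x_l\inv$ if
$k>l$. In both cases its first letter belongs to $S_k=\{x_k,x_{k-1}\inv\}$ and
the inverse of its last letter belongs to $S_l$. The sets $S_k$ are disjoint,
and the next lower arc starts on a segment other than $E_l$, so nothing cancels.
The reduced word for $x_i^\beta$ therefore begins with a letter of some $S_k$
with $k\ne i$, and this letter is not $x_i$.
\end{proof}

In \cite{FGRRW} a braid $\beta$ is declared greater than $\alpha$ when its
diagram, reduced relative to that of $\alpha$, first branches off on the upper
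side. On applying $\alpha\inv$ to both diagrams, this says that
$\beta\alpha\inv$ is geometrically positive. Theorem \ref{main} therefore shows
that this relation is independent of the diagrams chosen and is the order of
section 3. We have not needed the uniqueness of reduced diagrams or the triple
reduction lemma of \cite{FGRRW}.

\rk{Final remarks}
(1)\quad Our canonical word is not in general the one chosen in \cite{FGRRW}.
For $\Delta^3\in B_3$ it is $(\sigma_1\sigma_2)^5\sigma_2\inv$, where theirs is
$(\sigma_2\sigma_1\sigma_2)^3$. We make no claim about length or speed; for
short words see \cite{Fromentin}. The quadratic-time test for the order in
\cite[section 6]{FGRRW} is a separate result, based on Mosher's automatic
structure, and we do not reprove it.

\smallskip\noindent
(2)\quad For $n\ge3$, read the expansion of a braid as the number
$k+\sum_j d_j(n-1)^{-j}$. The proof of proposition \ref{unique} shows that this
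identifies $B_n/H$ with $\mathbb Z[\frac1{n-1}]$, and that $\alpha\inv\beta$ is
$\sigma_1$--positive exactly when $\alpha$ has a smaller number than $\beta$.

\smallskip\noindent
(3)\quad Proposition \ref{factor} was suggested by the following picture, which
plays no part in its proof. The cosets of $H$ correspond to arcs from the
boundary to a hole. Collapse the boundary to a point $\infty$. Then $\tau^2$ and
its conjugates by powers of $\delta$ push $\infty$ around the holes, so $G$ can
untangle an arc by moving its outer end. Artin's combing moves the inner end
instead. For the symmetry between the two ends compare Charney and Crisp
\cite{CC}.

\appendix
\section{Appendix: Calculations}

\sh{The standard identities}

For completeness we derive (\ref{std}) from the presentation. The first identity
is one application of $\sigma_i\sigma_{i+1}\sigma_i=
\sigma_{i+1}\sigma_i\sigma_{i+1}$ together with commutations. The other two are
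clear for $n=2$. Let $n>2$ and put $\epsilon=\sigma_2\cdots\sigma_{n-1}$, so
that $\delta=\sigma_1\epsilon$. By induction we have (\ref{flip}) and
$\tau^2=\epsilon^{n-1}$.

For $i<n-1$ we get $\Delta\sigma_i=\tau\sigma_{i+1}\delta=\sigma_{n-i}\Delta$.
For $i=n-1$ write $\Delta=\tau'\epsilon\delta$, where $\tau'$ is a word in
$\sigma_3,\ldots,\sigma_{n-1}$ and so commutes with $\sigma_1$, and use
$\epsilon\delta\sigma_{n-1}=\delta^2=\sigma_1\epsilon\delta$. Lastly, the first
identity gives $\delta^m=\sigma_m\cdots\sigma_1\epsilon^m$ for $1\le m\le n-1$,
by induction on $m$. Hence
$\delta^{n-1}=(\Delta\delta\Delta\inv)\,\tau^2=\tau\delta\tau$, that is,
$\delta^n=\Delta^2$.

\sh{The algorithm for the canonical form}

Introduce the auxiliary letter $\sigma_n=\delta\sigma_{n-1}\delta\inv$ and read
subscripts modulo $n$. The calculation in (\ref{swap}) gives
$\sigma_1\tau=\tau\sigma_n$, and since $\delta\inv\sigma_1\in H$ we have
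$\sigma_1\tau^{-2}=\delta\tau^{-2}\delta\inv\sigma_1$. With
(\ref{std})--(\ref{rel}) these yield the rules
\begin{itemize}
\item[(i)] $\sigma_i\,\delta^{\pm1}=\delta^{\pm1}\,\sigma_{i\mp1}$,
\item[(ii)] $\sigma_i\,\tau\inv=\tau\inv\,\sigma_{n+1-i}$ \ for $1<i\le n$,
\item[(iii)] $\sigma_1\,\tau\inv=
\delta\tau^{-2}\delta^{-2}\tau\inv\delta^{n-1}\,\sigma_n$,
\item[(iv)] $\sigma_1=\delta\cdot\epsilon\inv$ \ and \
$\sigma_n=\tau\inv\delta\cdot\epsilon\inv\tau$.
\end{itemize}
We maintain a word $g$ in $\delta^{\pm1},\tau\inv$ and a word $h$ in
$\sigma_2^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$, such that $gh$ represents the part
of the input read so far.

\rk{Start} Use (\ref{invert}) to write the input as a word in
$\sigma_1,\ldots,\sigma_{n-1}$ and $\delta\inv$. Let $g$ and $h$ be empty.

\rk{Main step} Take the rightmost unread letter. If it is $\delta\inv$, put it
at the front of $g$. If it is $\sigma_i$, pass it through the letters of $g$
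from left to right by (i)--(iii), so that it emerges as some $\sigma_j$. If
$1<j<n$, put this at the front of $h$. Otherwise split it by (iv), giving the
left factor to $g$ and the right factor to $h$.

\rk{Finish} When the input is exhausted, turn $g$ into an expansion as in the
proof of theorem \ref{expand} and trim it, updating $h$. Output (\ref{pos}) or
(\ref{neg}) according to the sign of $k$. Then treat $h$ in the same way, as a
braid on the last $n-1$ strings.

\end{document}
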